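# Conjugate Gradient Rates for Limited Memory Steepest Descent with Logarithmic History

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fletcher's limited memory steepest descent method (LMSD) uses as stepsizes the reciprocals of Ritz values computed from recent gradients. On strongly convex quadratics it converges $R$-linearly, but it cannot match the worst-case rate of conjugate gradients unless its history length is of order $\sqrt\kappa$, where $\kappa$ is the condition number. This paper shows that one change removes this limitation: a Ritz value is used only if its relative residual is at most a tolerance $\delta$. The history then never exceeds $1+2\delta^{-2}\log\kappa$ gradients. From every starting point and in every dimension, the method converges at essentially the conjugate gradient rate for a slight enlargement of the spectrum. In particular, a polylogarithmic history gives the iteration bound $(\frac12+o(1))\sqrt\kappa\,(\log(1/\epsilon)+\operatorname{polylog}\kappa)$, whose leading constant is optimal. Gaps in the spectrum are exploited without being known. The same rate holds locally for nonquadratic functions.

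**Keywords:** steepest descent; Barzilai–Borwein methods; limited memory; Ritz values; iteration complexity; Green's function

## 1 Introduction

A steepest descent method is determined by its stepsizes. Barzilai and Borwein [2] found that it becomes far more effective when the stepsize is the reciprocal of a Rayleigh quotient from the previous iteration. Fletcher [8] extended this BB method to a *limited memory steepest descent* (LMSD) method, in which the last $m$ gradients supply $m$ Ritz values and their reciprocals are the next $m$ stepsizes. These methods use no momentum and no bounds on the eigenvalues, yet in computations they often compete with conjugate gradients (CG).

The theory for strongly convex quadratics falls well short of this experience. Dai and Liao [6] proved that the BB method converges $R$-linearly. Curtis and Guo [4] did the same for LMSD, assuming that the stored gradients remain well conditioned, and Yang and Yuan [20] removed that assumption. None of these results gives the $\sqrt\kappa$ dependence of CG. Nor do they quantify the benefit of clustered eigenvalues that is seen in the experiments of [4]. In fact, LMSD as originally stated needs a history length of order $\sqrt\kappa$ to guarantee the CG rate; see §3.1.

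The purpose of this paper is to show that the CG rate is reached with an exponentially shorter history if Ritz values that have not converged are discarded. In the method studied here, a cycle ends as soon as some Ritz pair has relative residual at most $\delta$, and only such Ritz values supply stepsizes for the next cycle. We prove the following.

- A cycle has at most $1+2\delta^{-2}\log\kappa$ steps, and its gradients are always linearly independent.
- The gradients satisfy an explicit bound that is independent of the dimension and the starting point (Theorem 3.7). Its rate is governed by the Green's function of a neighborhood of the spectrum, which is the quantity that governs CG on that set.
- For fixed $\delta$, the iteration count grows like $\kappa^{1/2+O(\delta\log(1/\delta))}$, up to logarithms. For a tolerance that is polylogarithmically small in $\kappa$, the optimal constant $\frac12\sqrt\kappa$ is attained.
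- For a fixed number of eigenvalue clusters of bounded relative width, the iteration count is polylogarithmic in $\kappa$.

Steepest descent can also be accelerated by designing the stepsizes for a given set. Young [21] used the Chebyshev points of a known interval. Pronzato and Zhigljavsky [17] obtained the same rate asymptotically from arcsine-distributed points in an estimated interval, and Calvetti and Reichel [3] used Leja points of an estimated set. The methods in [9, 13] exploit spectral gaps whose locations are supplied. The method here has no target distribution and keeps no estimate of the spectrum beyond the Ritz values of the previous cycle.

Testing the accuracy of a spectral stepsize is not a new idea. The adaptive BB methods in [5, 22] test whether a gradient is nearly an eigenvector. The closest work is that of Gu and Du [12] and of Zhou, Gu and Yuan [23], who select among Ritz values and prove $R$-linear convergence. To our knowledge, no dimension-independent accelerated rate has been proved for a method of this kind. Our analysis treats the accepted Ritz values as approximate Leja points. The repeated use of that property in Lemma 3.4 is similar in spirit to an argument of Andrievskii and Nazarov [1].

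The results concern the modified method in exact arithmetic. The constants have not been optimized and are too large to predict practical iteration counts, and we report no experiments. The bounds also do not capture the gains that CG draws from spectral structure finer than the tolerance, such as finite termination.

**Organization.** Section 2 states the problem and the algorithm and establishes two properties of a single cycle. Section 3 proves the rate of convergence. Section 4 applies it to general spectra, clustered spectra and nonquadratic functions. Section 5 concludes.

**Notation.** The norm $\|\cdot\|$ is Euclidean and logarithms are natural. The index $k$ counts individual steps, each costing one gradient evaluation, and $g_k:=\nabla f(x_k)$. We write $\mathcal K_j(g):=\operatorname{span}\{g,Ag,\dots,A^{j-1}g\}$.

## 2 Fundamentals

### 2.1 Problem Statement

Except in §4.3, we consider
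$$
\min_{x\in\mathbb R^n} f(x),\qquad f(x)=\tfrac12x^TAx-b^Tx, \tag{2.1}
$$
under the following assumption.

**Assumption 2.1.** *The matrix $A$ is symmetric, with eigenvalues $0<\lambda_1\le\dots\le\lambda_n$ and condition number $\kappa:=\lambda_n/\lambda_1$.*

A step $x_{k+1}=x_k-\alpha_kg_k$ gives $g_{k+1}=(I-\alpha_kA)g_k$. Hence $g_k=p(A)g_0$ for a polynomial $p$ of degree $k$ with $p(0)=1$. The best rate available from such polynomials is described by potential theory, from which we need some standard facts [7, 18].

Let $F\subset(0,\infty)$ be a finite union of nondegenerate compact intervals. There are a probability measure $\omega_F$ on $F$ and a constant $c_F$ such that the *Green's function*
$$
u_F(z):=\int\log|z-y|\,d\omega_F(y)+c_F \tag{2.2}
$$
is continuous on $\mathbb C$, zero on $F$, and positive and harmonic off $F$. Put $\gamma(F):=u_F(0)$.

- **(P1)** If $F\subset F'$, then $u_{F'}\le u_F$.
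- **(P2)** $\gamma(\{1/y:y\in F\})=\gamma(F)$. This follows from the conformal invariance of Green's functions and their symmetry in the two arguments, here $0$ and $\infty$.
- **(P3)** For $a>0$ and $t>1$, $\gamma([a,ta])=\log\frac{\sqrt t+1}{\sqrt t-1}\ge2/\sqrt t$.
- **(P4)** If $p$ has degree at most $d$ and $p(0)=1$, then $\max_F|p|\ge e^{-d\gamma(F)}$ (the Bernstein–Walsh inequality). The least possible value of this maximum is $e^{-d(\gamma(F)+o(1))}$ as $d\to\infty$.

The number $e^{-\gamma(F)}$ is the asymptotic convergence factor of CG over matrices of arbitrary dimension with spectrum in $F$. No Krylov subspace method guarantees a smaller factor over that class [7, 10].

### 2.2 LMSD with a Residual Test

Suppose that the current cycle began at $x_s$ and has taken $j$ steps. Form
$$
G:=[\,g_s\ \cdots\ g_{s+j-1}\,]=QR,\qquad 
W:=\left[\frac{g_s-g_{s+1}}{\alpha_s}\ \cdots\ \frac{g_{s+j-1}-g_{s+j}}{\alpha_{s+j-1}}\right]R^{-1},
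$$
where $QR$ is the thin factorization in which $R$ has positive diagonal. Let $(\theta,z)$ run over an orthonormal system of eigenpairs of $T:=\frac12(Q^TW+W^TQ)$. A pair is *accepted* if
$$
\theta>0\quad\text{and}\quad\|Wz-\theta Qz\|\le\delta\theta. \tag{2.3}
$$
For problem (2.1) we have $W=AQ$ and $T=Q^TAQ$. Thus $(\theta,v)$ with $v:=Qz$ is a Ritz pair, as in [4, 8], and (2.3) reads $\|Av-\theta v\|\le\delta\theta$. The test requires no additional gradients.

> **Algorithm LMSD($\delta$)**
>
> 1. Choose $x_0$, a tolerance $\delta>0$, and a nonempty finite set $S$ of positive stepsizes. Set $k\gets0$ and $s\gets0$.
> 2. If $g_k=0$, return $x_k$.
> 3. Choose any $\alpha_k\in S$. Set $x_{k+1}\gets x_k-\alpha_kg_k$ and $k\gets k+1$.
> 4. Compute the pairs $(\theta,z)$ for $G=[\,g_s\ \cdots\ g_{k-1}\,]$.
> 5. If some pair is accepted, end the cycle: set $S\gets\{1/\theta:(\theta,z)\text{ is accepted}\}$ and $s\gets k$.
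> 6. Go to Step 2.

The choice in Step 3 is arbitrary. One may sweep through $S$ from the shortest stepsize to the longest, as Fletcher does, or repeat a single element. If the test is dropped ($\delta=\infty$), every cycle has one step and the algorithm is the BB method.

When the smallest relative residual equals $\delta$ exactly, we allow the cycle either to end or to continue. All proofs cover both choices, which will be useful in §4.3.

### 2.3 Finite Cycle Length Property

The next two lemmas hold for any $\delta\in(0,\frac14]$ and any positive stepsizes. The first shows that the algorithm is well defined and that its memory is limited.

**Lemma 2.2.** *Every matrix $G$ formed by the algorithm has full column rank, and every cycle has at most*
$$
m:=1+\lfloor2\delta^{-2}\log\kappa\rfloor
$$
*steps.*

*Proof.* Consider a cycle beginning with $g_s\ne0$. The vector $g_{s+i}$ is a polynomial in $A$ of exact degree $i$ applied to $g_s$, so after $j$ steps the columns of $G$ span $\mathcal K_j(g_s)$. Suppose that this space has dimension $j$, as it does for $j=1$. The Lanczos process [16] gives an orthonormal basis $Q_j=[q_1\ \cdots\ q_j]$ with $q_1=g_s/\|g_s\|$ and
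$$
AQ_j=Q_jT_j+\beta_jq_{j+1}e_j^T,\qquad\beta_j\ge0.
$$
A Ritz pair $(\theta,Q_jz)$ has $\theta\in[\lambda_1,\lambda_n]$ and residual norm $\beta_j|e_j^Tz|$. If the cycle continues, every residual norm is at least $\delta\theta$, and hence
$$
\beta_j\ge\delta\lambda_1. \tag{2.4}
$$
In particular, $\mathcal K_{j+1}(g_s)$ has dimension $j+1$. The rank assertion follows by induction.

Still supposing that the cycle continues, let $(\theta,v)$ be the Ritz pair with the largest value, and let $r\ge\delta\theta$ be its residual norm. The compression of $A$ to $\operatorname{span}\{v,q_{j+1}\}$ is
$$
\begin{bmatrix}\theta&\pm r\\ \pm r&d\end{bmatrix}\quad\text{with } d>0.
$$
Its larger eigenvalue $\theta'\ge\theta$ satisfies $(\theta'-\theta)(\theta'-d)=r^2$. Thus $t:=\theta'/\theta$ satisfies $t(t-1)\ge\delta^2$. This forces $\log t\ge\delta^2/2$, because otherwise
$$
t(t-1)\le t^2\log t<e^{\delta^2}\delta^2/2<\delta^2.
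$$
The largest Ritz value on $\mathcal K_{j+1}(g_s)$ is at least $\theta'$. So each continuation multiplies the largest Ritz value by at least $e^{\delta^2/2}$. As this value stays in $[\lambda_1,\lambda_n]$, there are at most $2\delta^{-2}\log\kappa$ continuations. ∎

A small residual places $\theta$ near the spectrum. Because the cycle ends at the *first* acceptance, the eigenvalues near $\theta$ also carry a definite share of the gradient. To state this, let $P_\alpha$ be the spectral projector of $A$ onto the eigenvalues $\lambda$ with $|1-\alpha\lambda|\le2\delta$, and put
$$
L:=\log(\kappa/\delta).
$$

**Lemma 2.3.** *If $\theta$ is accepted in the cycle that began at $x_s$, and $\alpha=1/\theta$, then*
$$
\|P_\alpha g_s\|\ge e^{-mL}\|g_s\|.
$$

*Proof.* Let the cycle have $j\le m$ steps. The Lanczos vectors satisfy
$$
q_i=\frac{\pi_{i-1}(A)q_1}{\beta_1\cdots\beta_{i-1}},\qquad 1\le i\le j,
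$$
where $\pi_{i-1}$ is monic of degree $i-1$ with zeros in $[\lambda_1,\lambda_n]$. On that interval $|\pi_{i-1}|\le\lambda_n^{i-1}$, and (2.4) applies to $\beta_1,\dots,\beta_{j-1}$. Hence the accepted unit Ritz vector is $v=\psi(A)q_1$ for a polynomial $\psi$ with
$$
\max_{[\lambda_1,\lambda_n]}|\psi|\le\sum_{i=1}^j(\kappa/\delta)^{i-1}\le\tfrac12(\kappa/\delta)^m.
$$
On the other hand, $2\delta\theta\|(I-P_\alpha)v\|\le\|Av-\theta v\|\le\delta\theta$. Therefore
$$
\tfrac12\le\|P_\alpha v\|=\|\psi(A)P_\alpha q_1\|\le\tfrac12e^{mL}\|P_\alpha q_1\|.\qquad∎
$$

## 3 Convergence Rate of LMSD($\delta$)

We first recall what holds without the residual test, and then prove the rate with the test.

### 3.1 Convergence Properties of the Original Method

For the BB method, Li and Sun [15] proved the convergence factor $1-1/\kappa$. Yang and Yuan [19] showed that the sharp worst-case asymptotic factor is $(\kappa-1)/(\kappa+1)$, the same as for exact line search. Superlinear convergence can fail on open sets of problems [14].

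For Fletcher's method, the analyses in [4, 20] give $R$-linear convergence for every history length. Gu [11] proved superlinear convergence from almost every starting point for a variant that reuses Ritz values, provided that the number of reuses grows with the dimension.

The following example, which for history length one appears in [15], limits any worst-case analysis of the original method. It rests on the equioscillation of Chebyshev polynomials.

**Proposition 3.1.** *For every $\kappa>1$ and every history length $M$, there are a problem with condition number $\kappa$, a starting point, and initial stepsizes in $[1/\lambda_n,1/\lambda_1]$ for which Fletcher's method gives*
$$
\|g_k\|\ge\exp\left(-\frac{2Mk}{(\sqrt\kappa-1)^2}\right)\|g_0\|\quad\text{for every multiple $k$ of $M$.}
$$

*Proof.* Let $t(\lambda):=(2\lambda-\kappa-1)/(\kappa-1)$. Take $A$ diagonal, with the $M+1$ eigenvalues at which $t=\cos(i\pi/M)$, $0\le i\le M$. Let the squared components of $g_0$ be $(w_0,\dots,w_M)=(\frac12,1,\dots,1,\frac12)$. Put $p(\lambda):=C_M(t(\lambda))/C_M(t(0))$, where $C_M$ is the Chebyshev polynomial.

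We have $\sum_iw_i(-1)^i\cos(li\pi/M)=0$ for $0\le l<M$. So $p(A)g_0$ is orthogonal to $\mathcal K_M(g_0)$, and the Ritz values on this space are the zeros of $p$. Use their reciprocals as the initial stepsizes. A sweep then multiplies each component by $\pm1/\cosh(M\gamma_0)$, where $\gamma_0:=\gamma([1,\kappa])$. The normalized squared components do not change, so all sweeps are the same. Finally, $\log\cosh(M\gamma_0)\le M^2\gamma_0^2/2$ and $\gamma_0\le2/(\sqrt\kappa-1)$. ∎

A guaranteed factor of $1-\Omega(1/\sqrt\kappa)$ per step therefore requires $M=\Omega(\sqrt\kappa)$.

### 3.2 Convergence Rate for an Arbitrary Spectrum

We compare the algorithm with CG on the enlarged spectrum
$$
E_\Delta:=\bigcup_{i=1}^n\left[\frac{\lambda_i}{1+\Delta},\frac{\lambda_i}{1-\Delta}\right].
$$
The number $\Delta$ belongs to the analysis only, so the resulting bound holds for all permitted values at once.

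**Assumption 3.2.** *Assumption 2.1 holds, $100\delta\le\Delta\le\frac13$, and the initial set $S$ lies in $[1/\lambda_n,1/\lambda_1]$.*

The last condition holds for the exact line search stepsize at $x_0$. It also holds automatically from the second cycle on. Define
$$
\eta:=10\delta,\qquad\Gamma:=\log\frac2\Delta,\qquad\vartheta:=\frac{10\delta}\Delta\log\frac\Delta\delta<\frac12. \tag{3.1}
$$

The proof has two parts. First we show that a smoothed version of the polynomial generated by the algorithm is nowhere much smaller than the reduction actually achieved in the gradient. Then we show that such a smoothed polynomial must be exponentially small somewhere.

The smoothing replaces $\log|1-t|$ by
$$
\varphi(t):=\log\big(|1-t|+\eta t\big),\qquad t>0.
$$
This function decreases on $(0,1]$, increases on $[1,\infty)$, and is concave on each of these intervals. Its minimum is $\log\eta$. By the triangle inequality,
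$$
|1-t'|\le e^{\varphi(t)}\quad\text{whenever }|t'/t-1|\le\eta. \tag{3.2}
$$

Next we round the reciprocal stepsizes to a small set of eigenvalues. Cover the spectrum by the
$$
N:=1+\lfloor\delta^{-1}\log\kappa\rfloor
$$
cells $[\lambda_1e^{i\delta},\lambda_1e^{(i+1)\delta})$, $0\le i<N$. In each cell that meets the spectrum, fix one eigenvalue as its representative.

Let $k_0\le m$ be the index at which the second cycle begins. For each step $k\ge k_0$, Lemma 2.3 provides an eigenvalue $\lambda$ with $|1-\alpha_k\lambda|\le2\delta$. Let $\sigma_k$ be the representative of its cell. The sequence $\{\sigma_k\}$ takes at most $N$ values.

Since $\delta\le1/300$, the inequality $|1-\alpha_k\lambda|\le2\delta$ implies $|\log(\alpha_k\lambda)|\le2.1\delta$. Hence $|\log(\alpha_k\sigma_k)|\le3.1\delta$. For any steps $j,k\ge k_0$ and any $\lambda$ with $|1-\alpha_k\lambda|\le2\delta$, the ratio
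$$
\frac{\alpha_j\lambda}{\sigma_k/\sigma_j}=\frac{(\alpha_j\sigma_j)(\alpha_k\lambda)}{\alpha_k\sigma_k}
$$
therefore lies in $[e^{-8.3\delta},e^{8.3\delta}]\subset[1-\eta,1+\eta]$. By (3.2),
$$
|1-\alpha_j\lambda|\le e^{\varphi(\sigma_k/\sigma_j)}\quad\text{whenever }|1-\alpha_k\lambda|\le2\delta. \tag{3.3}
$$

From now on we consider only indices at which the gradient is nonzero, and write
$$
h_k:=\log\|g_k\|,\qquad U_{\tau,K}(x):=\sum_{j=\tau}^{K-1}\varphi(x/\sigma_j)\quad(k_0\le\tau\le K,\ x>0).
$$
The first lemma bounds the smoothed polynomial from below at its newest node.

**Lemma 3.3.** *For $k_0\le\tau\le k$,*
$$
U_{\tau,k+1}(\sigma_k)\ge h_{k+1}-h_\tau-3mL.
$$

*Proof.* All stepsizes lie in $[1/\lambda_n,1/\lambda_1]$, so $h_{j+1}-h_j\le\log\kappa$. Since $\varphi\ge\log\delta$,
$$
\varphi(\sigma_k/\sigma_j)\ge h_{j+1}-h_j-L. \tag{3.4}
$$
Let the cycle that produced $\alpha_k$ begin at $x_s$. Then $k+1-s\le2m$. If $\tau\ge s$, the claim follows by summing (3.4) over $\tau\le j\le k$.

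If $\tau<s$, Lemma 2.3 and (3.3) give
$$
e^{-mL}\|g_s\|\le\|P_{\alpha_k}g_s\|
=\Big\|\prod_{j=\tau}^{s-1}(I-\alpha_jA)\,P_{\alpha_k}g_\tau\Big\|
\le e^{U_{\tau,s}(\sigma_k)}\|g_\tau\|.
$$
Thus $U_{\tau,s}(\sigma_k)\ge h_s-h_\tau-mL$. Adding (3.4) for $s\le j\le k$ completes the proof. ∎

This bound extends from the newest node to the whole half-line, with a loss that does not grow with the number of steps.

**Lemma 3.4.** *For $k_0\le\tau\le K$ and every $x>0$,*
$$
U_{\tau,K}(x)\ge h_K-h_\tau-3mNL.
$$

*Proof.* Let $\nu\le N$ be the number of distinct values among $\sigma_\tau,\dots,\sigma_{K-1}$. We prove the inequality with $\nu$ in place of $N$, by induction on $\nu$. If $\nu=0$, then $\tau=K$ and both sides vanish.

Let $\nu\ge1$. The function $U_{\tau,K}$ decreases to the left of the smallest of these values, increases to the right of the largest, and is concave between consecutive ones. It therefore attains its minimum over $(0,\infty)$ at one of them, say $\sigma$. Let $k$ be the *last* index in $\{\tau,\dots,K-1\}$ with $\sigma_k=\sigma$. Then
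$$
U_{\tau,K}(x)\ge U_{\tau,K}(\sigma)=U_{\tau,k+1}(\sigma_k)+U_{k+1,K}(\sigma).
$$
By Lemma 3.3, the first term is at least $h_{k+1}-h_\tau-3mL$. The second involves at most $\nu-1$ distinct nodes, so by induction it is at least $h_K-h_{k+1}-3m(\nu-1)L$. Adding these bounds gives the result. ∎

The second part of the proof does not involve the algorithm. Let $Y$ be a random variable with the Cauchy density $1/(\pi(1+t^2))$. For real $w$ and $c>0$, the Poisson formula for the function $z\mapsto\log\big|z+\mathrm i|w|\big|$ in the upper half-plane gives
$$
\mathbb E\log|w+\mathrm icY|=\log(|w|+c).
$$
Since $\varphi(a/y)=\log(|y-a|+\eta a)-\log y$, Fubini's theorem and (2.2) yield
$$
\int\varphi(a/y)\,d\omega_F(y)=\mathbb E\,u_F(a+\mathrm i\eta aY)-\gamma(F)\qquad(a>0). \tag{3.5}
$$
In this identity $\gamma(F)$ is the gain from one step and the expectation is the cost of smoothing. The next lemma bounds the cost.

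**Lemma 3.5.** *If $[(1-\Delta)a,(1+\Delta)a]\subset F\subset[(1-\Delta)a,\infty)$, then*
$$
\mathbb E\,u_F(a+\mathrm i\eta aY)\le\vartheta\,\gamma(F).
$$

*Proof.* Write $u:=u_F$, $\gamma:=\gamma(F)$ and $a_-:=(1-\Delta)a$. For $y\in F$ we have $|z-y|\le|z-a_-|+(y-a_-)$. By (2.2), it follows that $u(z)\le u(a_--|z-a_-|)$.

For $0\le r\le a_-$, (2.2) also gives $u(a_--r)\le u(0)=\gamma$. The function $w\mapsto u(a_--w^2)$ is positive and harmonic for $\operatorname{Re}w>0$. Harnack's inequality in this half-plane, applied at $\sqrt{a_-}$ and $\sqrt r$, gives $u(a_--r)\le\gamma\sqrt{r/a_-}$ for $r\ge a_-$. Hence
$$
u(z)\le\gamma\max\Big\{1,\sqrt{|z-a_-|/a_-}\Big\}\qquad(z\in\mathbb C). \tag{3.6}
$$

Consider $z=a+\mathrm it\Delta a$. If $t\ge1$, then $|z-a_-|/a_-\le\frac12\sqrt{1+t^2}\le t$, so $u(z)\le\gamma\sqrt t$.

For $0\le t\le1$, note that on the disc with center $a$ and radius $\Delta a$ the distance to $a_-$ is at most $2\Delta a\le a_-$. So (3.6) gives $u\le\gamma$ on this disc. Also, $u$ vanishes on the real diameter and is harmonic in the upper half of the disc. The harmonic measure of the upper semicircle at $z$ is $\frac4\pi\arctan t$, and hence $u(z)\le\frac4\pi\gamma t$.

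Combining the two cases and using $u(\bar z)=u(z)$,
$$
u(a+\mathrm it\Delta a)\le\tfrac4\pi\gamma\min\{|t|,|t|^{1/2}\}\qquad(t\in\mathbb R).
$$
With $c:=\eta/\Delta\le\frac1{10}$, we conclude that
$$
\begin{aligned}
\mathbb E\,u(a+\mathrm i\eta aY)
&\le\frac{8\gamma}{\pi^2}\left(\int_0^{1/c}\frac{ct}{1+t^2}\,dt+\sqrt c\int_{1/c}^\infty t^{-3/2}\,dt\right)\\
&=\frac{8\gamma}{\pi^2}\,c\log\frac{e^2\sqrt{1+c^2}}c\le\gamma\,c\log\frac{10}c=\vartheta\gamma.\qquad∎
\end{aligned}
$$

The cost of a long step can far exceed the gain per step for the whole spectrum. The following lemma overcomes this by bounding the number of steps at each scale, starting with the longest steps.

**Lemma 3.6.** *Let $a_1,\dots,a_K$, with $K\ge1$, be reciprocals of eigenvalues of $A$, repetitions allowed. Suppose that*
$$
\sum_{j=1}^K\varphi(a_j/y)\ge-H\quad\text{for all }y>0. \tag{3.7}
$$
*Then $H\ge K\hat\gamma$, where*
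$$
\hat\gamma:=\gamma(E_\Delta)\left(\frac{\gamma(E_\Delta)}{e\Gamma}\right)^{2\vartheta}. \tag{3.8}
$$

*Proof.* Order the numbers so that $a_1\ge\dots\ge a_K$, and put
$$
F_l:=\bigcup_{j\le l}[(1-\Delta)a_j,(1+\Delta)a_j],\qquad\gamma_l:=\gamma(F_l).
$$
The set $F_K$ is contained in the set of reciprocals of $E_\Delta$. So (P1)–(P3) give
$$
\Gamma\ge\gamma_1\ge\dots\ge\gamma_K\ge\gamma(E_\Delta). \tag{3.9}
$$

Fix $l$. For $j>l$ and $y\in F_l$ we have $a_j/y\le1/(1-\Delta)\le3/2$, and hence $\varphi(a_j/y)\le0$. These terms may therefore be dropped from (3.7) when $y\in F_l$. Integrate the remaining inequality against $\omega_{F_l}$ and use (3.5):
$$
l\gamma_l\le H+\sum_{j\le l}\mathbb E\,u_{F_l}(a_j+\mathrm i\eta a_jY).
$$
For $j\le l$ we have $u_{F_l}\le u_{F_j}$, and Lemma 3.5 applies to $F_j$ with $a=a_j$. Consequently,
$$
l\gamma_l\le H+\vartheta\sum_{j\le l}\gamma_j\qquad(1\le l\le K). \tag{3.10}
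$$
The case $l=1$ shows that $H>0$.

To solve (3.10), define
$$
B(t):=H+\vartheta\int_0^t\gamma_{\lceil r\rceil}\,dr\qquad(0<t\le K).
$$
For $t\in(l-1,l]$,
$$
t\gamma_l\le B(l)-(l-t)\gamma_l\le B(t).
$$
Thus $B'(t)\le\vartheta B(t)/t$ away from the integers, and $t^{-\vartheta}B(t)$ is nonincreasing.

Let $t_0:=H/\Gamma$ and $X:=K/t_0$. If $X\ge1$, then $B(t_0)\le(1+\vartheta)H$ by (3.9), and so
$$
K\gamma(E_\Delta)\le K\gamma_K\le B(K)\le(1+\vartheta)HX^\vartheta.
$$
This says that $X^{1-\vartheta}\le(1+\vartheta)\Gamma/\gamma(E_\Delta)$. If $X<1$, the same inequality holds by (3.9). Since $1/(1-\vartheta)\le1+2\vartheta\le2$, we obtain
$$
\frac{K\Gamma}H=X\le e^{2\vartheta}\left(\frac\Gamma{\gamma(E_\Delta)}\right)^{1+2\vartheta}=\frac\Gamma{\hat\gamma}.\qquad∎
$$

We can now prove the main result.

**Theorem 3.7.** *Suppose that Assumption 3.2 holds. For every dimension, every starting point and every choice in Step 3, Algorithm LMSD($\delta$) uses a history of at most $1+2\delta^{-2}\log\kappa$ gradients, and its iterates satisfy*
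$$
\|g_k\|\le\exp\big(H_0-\hat\gamma k\big)\,\|g_0\|,\qquad H_0:=8\delta^{-3}\log^3(\kappa/\delta),
$$
*where $\hat\gamma$ is given by (3.1) and (3.8). In particular, for $\epsilon\in(0,1)$ it reaches $\|g_k\|\le\epsilon\|g_0\|$ within $\lceil(\log(1/\epsilon)+H_0)/\hat\gamma\rceil$ steps.*

*Proof.* The bound on the history is Lemma 2.2. We may assume that $g_k\ne0$. By (3.9), $\hat\gamma\le\Gamma\le\log(1/\delta)$. Each step increases $h$ by at most $\log\kappa$, so
$$
h_k-h_0\le mL-\hat\gamma k\qquad\text{for }k\le m. \tag{3.11}
$$

For $k>m\ge k_0$, apply Lemma 3.4 to $U_{k_0,k}$ with $x=1/y$. It shows that the $k-k_0$ numbers $1/\sigma_{k_0},\dots,1/\sigma_{k-1}$ satisfy (3.7) with $H=h_{k_0}-h_k+3mNL$. Lemma 3.6 then gives
$$
h_k-h_{k_0}\le3mNL-\hat\gamma(k-k_0).
$$
Adding (3.11) at the index $k_0$ yields $h_k-h_0\le4mNL-\hat\gamma k$. Finally, $m\le2\delta^{-2}L$ and $N\le\delta^{-1}L$, so $4mNL\le H_0$. ∎

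**Remark 3.8.** Ritz values enter this section only through Lemmas 2.2 and 2.3. The argument applies to any stepsizes in $[1/\lambda_n,1/\lambda_1]$ such that the eigenvalues near each $1/\alpha_k$ carry a fixed positive share of some recent gradient. The size of that share and the length of the delay affect only the constant $H_0$, and not the rate $\hat\gamma$.

## 4 Demonstrations of the Rate

We now evaluate the bound for two classes of spectra and extend it beyond quadratics. In §4.1 and §4.2 the initial stepsizes are as in Assumption 3.2, and
$$
\vartheta_0:=30\delta\log\frac1{3\delta}
$$
denotes the value of $\vartheta$ at $\Delta=\frac13$. For this choice $(e\Gamma)^{2\vartheta_0}\le e\log6<5$, so
$$
1/\hat\gamma\le5\,\gamma(E_{1/3})^{-1-2\vartheta_0}. \tag{4.1}
$$

### 4.1 Dependence on the Condition Number

**Corollary 4.1.** *Let $k_\epsilon$ be the number of steps needed to reach $\|g_k\|\le\epsilon\|g_0\|$.*

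*(i) For fixed $\delta\le1/300$, the history length is $O(1+\log\kappa)$ and*
$$
k_\epsilon\le\left\lceil5\kappa^{1/2+\vartheta_0}\big(\log(1/\epsilon)+H_0\big)\right\rceil.
$$

*(ii) For $\delta=(\log\kappa)^{-3/2}$ and $\kappa\to\infty$, the history length is $O(\log^4\kappa)$ and*
$$
k_\epsilon\le\big(\tfrac12+o(1)\big)\sqrt\kappa\,\big(\log(1/\epsilon)+O(\log^8\kappa)\big),
$$
*uniformly in $\epsilon$, the problem and the starting point.*

*Proof.* By (P1) and (P3),
$$
\gamma(E_\Delta)\ge\frac2{\sqrt\kappa}\sqrt{\frac{1-\Delta}{1+\Delta}}.
$$
For $\Delta=\frac13$ this exceeds $\kappa^{-1/2}$, and (i) follows from (4.1).

For (ii), take $\Delta=(\log\kappa)^{-1/4}$, which is permitted for large $\kappa$. Then $\Delta\to0$ and $\vartheta\log\kappa\to0$, so $\hat\gamma\ge(2-o(1))/\sqrt\kappa$. Also $H_0=O(\log^{15/2}\kappa)$. ∎

By §2.1, no Krylov subspace method improves the coefficient $\frac12\sqrt\kappa$ of $\log(1/\epsilon)$ uniformly in the dimension. By Proposition 3.1, the original method with a polylogarithmic history has worst-case factor no better than $1-\operatorname{polylog}(\kappa)/\kappa$ per step.

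### 4.2 Clustered Eigenvalues

Curtis and Guo [4] observed that LMSD is especially fast when the eigenvalues are clustered. With the residual test, this becomes a guarantee.

**Corollary 4.2.** *Let $\delta\le1/300$. Suppose that the spectrum is covered by $r$ intervals $[\mu_i,\kappa_i\mu_i]\subset[\lambda_1,\lambda_n]$, and put*
$$
D:=5^r\log^{r-1}(e\kappa)\prod_{i=1}^r\sqrt{\kappa_i}.
$$
*Then $k_\epsilon\le\lceil5D^{1+2\vartheta_0}(\log(1/\epsilon)+H_0)\rceil$.*

*Proof.* The set $E_{1/3}$ is covered by the intervals $I_i:=[\frac34\mu_i,\frac32\kappa_i\mu_i]$. Number them by increasing right endpoint. We construct polynomials $p_i$ of degree $d_i$, with $p_i(0)=1$ and all zeros in $I_1\cup\dots\cup I_i$, such that $|p_i|\le1/e$ on this union. Start with $p_0=1$ and $d_0=0$.

On $I_i$ we have $|p_{i-1}|\le(2\kappa)^{d_{i-1}}$. The Chebyshev polynomial of degree $d$ for $I_i$, normalized to equal $1$ at $0$, has modulus at most $1$ on $[0,\max I_i]$ and at most $2\exp(-d\sqrt{2/\kappa_i})$ on $I_i$. Multiplying $p_{i-1}$ by this polynomial, with
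$$
d=\Big\lceil\sqrt{\kappa_i/2}\,\big(d_{i-1}\log(2\kappa)+2\big)\Big\rceil,
$$
gives a suitable $p_i$. The degrees satisfy $d_1\le5\sqrt{\kappa_1}$ and $d_i\le5\sqrt{\kappa_i}\log(e\kappa)\,d_{i-1}$ for $i\ge2$. Hence $d_r\le D$, and (P4) gives $\gamma(E_{1/3})\ge1/D$. Now apply (4.1). ∎

For fixed $r$, $\kappa_1,\dots,\kappa_r$ and $\delta$, this count is polylogarithmic in $\kappa$. A product of the same form as $D$ appears in [13] for a method that is given the intervals. Algorithm LMSD($\delta$) is given neither their number nor their locations.

### 4.3 Nonquadratic Functions

The algorithm uses only gradients, so it can be applied to a general function. Near a nondegenerate minimizer it keeps its rate, with no line search and no assumption on the conditioning of $G$.

**Theorem 4.3.** *Let $f$ be differentiable near $x_*$, with $\nabla f(x_*)=0$. Suppose that $\nabla f$ is differentiable at $x_*$, with symmetric positive definite derivative $A$. Let $100\delta\le\Delta\le\frac13$, and define $\hat\gamma$ from the spectrum of $A$ by (3.8). Fix any initial set $S$ and any $\gamma'\in(0,\hat\gamma)$. Then there is a constant $C$ such that, for all $x_0$ sufficiently close to $x_*$, the algorithm is well defined and its iterates satisfy*
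$$
\|x_k-x_*\|\le Ce^{-\gamma'k}\|x_0-x_*\|.
$$

*Proof.* Let $I\subset(0,\infty)$ be a compact interval that contains $S$ and has $[1/\lambda_n,1/\lambda_1]$ in its interior. Near $x_*$, the quantities $\|\nabla f(x)\|$ and $\|x-x_*\|$ agree up to constant factors. Moreover, uniformly for $\alpha_k\in I$,
$$
g_{k+1}=(I_n-\alpha_kA)g_k+o(\|g_k\|)\quad\text{as }x_k\to x_*, \tag{4.2}
$$
where $I_n$ is the identity matrix. In particular, one step increases $\|g_k\|$ and $\|x_k-x_*\|$ by at most a constant factor.

*One cycle.* Take any sequence of cycles with stepsizes in $I$ whose starting points tend to $x_*$. Divide the gradients in each cycle by the norm of the first one; this does not affect (2.3). Passing to subsequences as needed, we may assume that the first gradient and each successive stepsize converge. By (4.2), the limiting gradients obey the recurrence of the quadratic problem with matrix $A$.

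Suppose that the limiting matrix $G$ has full rank after $j$ steps, as it does for $j=1$. Then the approximating matrices eventually have full rank, and $Q$, $W$ and $T$ converge. Along a subsequence the eigenpairs converge too, and one of two cases occurs.

- The approximating cycles end at step $j$. Their accepted pairs then converge to pairs that satisfy (2.3).
- The approximating cycles continue. Every limiting pair then has residual norm at least $\delta\theta$. By the proof of Lemma 2.2, $j<m$ and the next limiting matrix $G$ has full rank.

Thus a subsequence converges to a cycle for the quadratic problem, with the convention on ties from §2.2. It follows that every cycle that has stepsizes in $I$ and starts close enough to $x_*$ is well defined and has at most $m$ steps. Unless it reaches $x_*$, it produces a new set $S\subset I$.

*A block of cycles.* Apply Theorem 3.7 from the second cycle on. This gives a constant $C_0$ such that every run on the quadratic problem with initial stepsizes in $I$ satisfies $\|g_k\|\le C_0e^{-\hat\gamma k}\|g_0\|$. Choose $K\ge1$ with $C_0e^{-\hat\gamma K}<e^{-\gamma'K}$.

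A run on $f$ that starts close enough to $x_*$, with $S\subset I$, either terminates first or reaches a first cycle boundary $K'\in[K,K+m]$. We claim that, for all sufficiently close starting points,
$$
\|g_{K'}\|\le e^{-\gamma'K'}\|g_0\|. \tag{4.3}
$$
Otherwise (4.3) fails along a sequence of runs with $x_0\to x_*$ and a common value of $K'$. Growth per step is bounded, so the ratios $\|g_k\|/\|g_0\|$ for $k\le K'$ are bounded above and away from zero. Applying the preceding argument to successive cycles produces a run on the quadratic problem with $\|g_{K'}\|\ge e^{-\gamma'K'}\|g_0\|$. This contradicts the choice of $K$.

By (4.3), gradient norms decrease from block to block. So if $x_0$ is close enough to $x_*$, every block starts in the required neighborhood, with $S\subset I$, and (4.3) can be iterated. Growth within a block is bounded by a constant, and the result follows. ∎

## 5 Conclusion

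Discarding unconverged Ritz values reduces the history that LMSD needs for the conjugate gradient rate from order $\sqrt\kappa$ to a power of $\log\kappa$. The guarantee holds from every starting point, does not depend on the dimension, adapts to gaps in the spectrum, and persists near a nondegenerate minimizer of a smooth function. The same test rules out the loss of rank that has complicated earlier analyses. We do not know whether a rule that selects among the Ritz values of a history of constant length can achieve the same rate, or how far the additive term $H_0$ can be reduced.

## References

1. V. Andrievskii and F. Nazarov. A simple upper bound for Lebesgue constants associated with Leja points on the real line. arXiv:2111.04607, 2021.
2. J. Barzilai and J. M. Borwein. Two-point step size gradient methods. *IMA J. Numer. Anal.*, 8:141–148, 1988.
3. D. Calvetti and L. Reichel. Adaptive Richardson iteration based on Leja points. *J. Comput. Appl. Math.*, 71:267–286, 1996.
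4. F. E. Curtis and W. Guo. $R$-linear convergence of limited memory steepest descent. *IMA J. Numer. Anal.*, 38:720–742, 2018.
5. Y.-H. Dai, W. W. Hager, K. Schittkowski, and H. Zhang. The cyclic Barzilai–Borwein method for unconstrained optimization. *IMA J. Numer. Anal.*, 26:604–627, 2006.
6. Y.-H. Dai and L.-Z. Liao. $R$-linear convergence of the Barzilai and Borwein gradient method. *IMA J. Numer. Anal.*, 22:1–10, 2002.
7. T. A. Driscoll, K.-C. Toh, and L. N. Trefethen. From potential theory to matrix iterations in six steps. *SIAM Rev.*, 40:547–578, 1998.
8. R. Fletcher. A limited memory steepest descent method. *Math. Program.*, 135:413–436, 2012.
9. B. Goujaud, D. Scieur, A. Dieuleveut, A. Taylor, and F. Pedregosa. Super-acceleration with cyclical step-sizes. arXiv:2106.09687, 2021.
10. A. Greenbaum. *Iterative Methods for Solving Linear Systems*. SIAM, 1997.
11. R. Gu. Superlinear convergence of cyclic gradient methods with historical Ritz step sizes. arXiv:2610.32705, 2026.
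12. R. Gu and Q. Du. A modified limited memory steepest descent method motivated by an inexact super-linear convergence rate analysis. *IMA J. Numer. Anal.*, 41:247–270, 2021.
13. J. Kelner, A. Marsden, V. Sharan, A. Sidford, G. Valiant, and H. Yuan. Big-step-little-step: Efficient gradient methods for objectives with multiple scales. In *Conference on Learning Theory*, 2022.
14. D. Li, X. Jiang, and M. Hong. Barzilai–Borwein fails superlinear convergence on an open set of quadratics for every dimension $n\ge4$. arXiv:2607.21579, 2026.
15. D. Li and R. Sun. On a faster $R$-linear convergence rate of the Barzilai–Borwein method. arXiv:2101.00205, 2021.
16. B. N. Parlett. *The Symmetric Eigenvalue Problem*. SIAM, 1998.
17. L. Pronzato and A. Zhigljavsky. Gradient algorithms for quadratic optimization with fast convergence rates. *Comput. Optim. Appl.*, 50:597–617, 2011.
18. T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, 1995.
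19. S. Yang and Y.-X. Yuan. The sharp worst-case asymptotic rate of the Barzilai–Borwein method in $\mathbb R^d$ and Hilbert spaces. arXiv:2608.07839, 2026.
20. S. Yang and Y.-X. Yuan. Global and unconditional $R$-linear convergence of rank-compressed weighted LMSD sweeps for strictly convex quadratics. arXiv:2609.12114, 2026.
21. D. Young. On Richardson's method for solving linear systems with positive definite matrices. *J. Math. and Phys.*, 32:243–255, 1953.
22. B. Zhou, L. Gao, and Y.-H. Dai. Gradient methods with adaptive step-sizes. *Comput. Optim. Appl.*, 35:69–86, 2006.
23. Y. Zhou, R. Gu, and Y.-X. Yuan. Structured spectral step-sizes and rebound-aware ordering for gradient methods. arXiv:2606.25311, 2026.
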